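\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm}
\usepackage[leqno]{amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[a4paper, margin=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title{List-$k$-coloring $rP_3$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chudnovsky, Hajebi and Spirkl proved that for all fixed $k,r\geq 1$, the \textsc{List-$k$-Coloring Problem} is polynomial-time solvable on graphs with no induced $rP_3$. This completed the complexity classification of the problem on $H$-free graphs for every $k>4$. We give a short proof from first principles. Every color class lies in a disjoint union of cliques that is determined, through one formula, by a bounded number of vertices. So it is enough to try all choices of these vertices and solve a bipartite matching problem for each.
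\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. Let $G$ be a graph and let $X\subseteq V(G)$. We write $G[X]$ for the subgraph induced on $X$, and $G\setminus X$ for $G[V(G)\setminus X]$. The set of neighbors of a vertex $v$ is $N(v)$, and $N[X]$ consists of $X$ together with all vertices that have a neighbor in $X$. The set $X$ is \textit{stable} if $G[X]$ has no edges, and two sets are \textit{anticomplete} if they are disjoint and no edge joins them. The graph $G$ \textit{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and is \textit{$H$-free} if not. We use $P_s$ for the path on $s$ vertices, $+$ for disjoint union, and $rH$ for the disjoint union of $r$ copies of $H$. Recall that the components of a $P_3$-free graph are complete.

Put $[k]=\{1,\ldots,k\}$. A \textit{proper $k$-coloring} of $G$ is a map $\varphi:V(G)\to[k]$ whose \textit{color classes} $\varphi^{-1}(1),\ldots,\varphi^{-1}(k)$ are stable. A \textit{list-$k$-assignment} $L$ gives each vertex $v$ a set $L(v)\subseteq[k]$, and $\varphi$ is an \textit{$L$-coloring} if in addition $\varphi(v)\in L(v)$ for every $v$. In the \textsc{List-$k$-Coloring Problem}, the input is $G$ and $L$, and the question is whether an $L$-coloring exists. The \textsc{$k$-Coloring Problem} is the case in which all lists equal $[k]$.

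For $k\geq 3$, excluding a graph $H$ can only be expected to help when $H$ is a disjoint union of paths:

\begin{theorem}[Holyer \cite{Holyer}; Kami\'nski and Lozin \cite{KL}]\label{thm:paths}
If some component of a graph $H$ is not a path, then the \textsc{$3$-Coloring Problem} is \textsf{NP}-hard on $H$-free graphs.
\end{theorem}

For $H=rP_3$, polynomial-time algorithms were found for \textsc{$3$-Coloring} by Broersma, Golovach, Paulusma and Song \cite{BGPS}, then for \textsc{List-$5$-Coloring} by Hajebi, Li and Spirkl \cite{HLS}, and finally for any number of colors:

\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{CHS}]\label{thm:rP3}
For all fixed integers $k,r\geq 1$, the \textsc{List-$k$-Coloring Problem} is polynomial-time solvable on $rP_3$-free graphs.
\end{theorem}

The proof in \cite{CHS} rests on a long reduction from \cite{HLS}, which in turn uses a theorem of Ding, Seymour and Winkler \cite{DSW} on hypergraph transversals. The simplest earlier proof we know is due to Galby, Lima, Munaro and Nikabadi \cite{GLMN}, and builds on work of Lozin and Mosca \cite{Lozin,LM}. Here we give a simpler one, and we compare the proofs at the start of Section~\ref{sec:alg}.

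Theorem~\ref{thm:rP3} was the missing case of a dichotomy. The remaining cases were known before \cite{CHS}, and we quote them as is done there:

\begin{theorem}\label{thm:known}
The following hold.
\begin{itemize}
\item For all fixed $k,r\geq 1$, the \textsc{List-$k$-Coloring Problem} is polynomial-time solvable on $(P_5+rP_1)$-free graphs \textup{(Couturier, Golovach, Kratsch and Paulusma \cite{CGKP})}.
\item The \textsc{List-$4$-Coloring Problem} is \textsf{NP}-hard on $P_6$-free graphs \textup{(Golovach, Paulusma and Song \cite{GPS})}.
\item The \textsc{List-$5$-Coloring Problem} is \textsf{NP}-hard on $(P_4+P_2)$-free graphs \textup{(Couturier, Golovach, Kratsch and Paulusma \cite{CGKP})}.
\end{itemize}
\end{theorem}

For completeness, we include the deduction of the dichotomy, following \cite{CHS}.

\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{CHS}]\label{thm:main}
Fix an integer $k>4$ and a graph $H$. On $H$-free graphs, the \textsc{List-$k$-Coloring Problem} is polynomial-time solvable if $H$ is contained in $rP_3$ or in $P_5+rP_1$ for some $r\geq 1$, and is \textsf{NP}-hard for every other $H$.
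\end{theorem}

\begin{proof}[Proof (assuming Theorem~\ref{thm:rP3})]
If a graph $F$ contains $H$, then every $H$-free graph is $F$-free. So the algorithms are provided by Theorem~\ref{thm:rP3} and the first bullet of Theorem~\ref{thm:known}.

Now suppose that no $rP_3$ and no $P_5+rP_1$ contains $H$. Hardness for lists in $[3]$, $[4]$ or $[5]$ implies hardness for lists in $[k]$. Thus Theorem~\ref{thm:paths} lets us assume that $H$ is a disjoint union of paths, and one of them, say $Q$, must have at least four vertices. If $Q$ has at least six, then $H$ contains $P_6$. Otherwise some other component has an edge, as no $P_5+rP_1$ contains $H$, and so $H$ contains $P_4+P_2$. The last two bullets of Theorem~\ref{thm:known} cover these two cases.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:rP3}. The only outside fact used is the augmenting path algorithm for bipartite matching.

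\section{The algorithm}\label{sec:alg}

We first explain how the proof relates to earlier ones. The proofs in \cite{CHS} and \cite{GLMN}, and ours, all confine each color to a set inducing a $P_3$-free graph, and then finish with the matching argument of \cite{CHS}. The difficulty lies in finding these sets.

In \cite{GLMN}, they are taken from a polynomial-size family of $P_3$-free sets such that every stable set lies in some member. That family is built by sweeping through the vertices, updating the sets found so far, and making a recursive call for each induced $P_3$. Correctness takes two double inductions, one of them with a case analysis, and the size of the family and the running time need a further estimate.

We keep the idea of one family serving all colors, but we only cover the color classes of proper $k$-colorings. With this restriction the family can be written down directly: its members have the form
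$$X(S,T)=S\cup\bigl(V(G)\setminus N[S\cup T]\bigr)$$
where $S,T\subseteq V(G)$ have bounded size. The algorithm is then plain enumeration, and the polynomial bound is immediate. The price is that we get running time $n^{\mathcal{O}(k^2r)}$, whereas the method of \cite{GLMN} gives $n^{\mathcal{O}(kr)}$ and also solves a weighted generalization of the problem.

We begin with the matching argument.

\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{CHS}]\label{thm:matching}
Fix $k\geq 1$. Given an $n$-vertex graph $G$, a list-$k$-assignment $L$, and sets $X_1,\ldots,X_k\subseteq V(G)$ each inducing a $P_3$-free graph, one can decide in time $\mathcal{O}(n^2)$ whether there is an $L$-coloring $\varphi$ with $\varphi^{-1}(i)\subseteq X_i$ for all $i\in[k]$.
\end{theorem}

\begin{proof}
A \textit{slot} is a pair $(i,C)$ where $i\in[k]$ and $C$ is a component of $G[X_i]$. Let $\Gamma$ be the bipartite graph between $V(G)$ and the slots in which $v$ is adjacent to $(i,C)$ when $i\in L(v)$ and $v\in V(C)$.

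Choosing an edge of $\Gamma$ at each $v\in V(G)$ is the same as choosing for each $v$ a color $\varphi(v)\in L(v)$ with $v\in X_{\varphi(v)}$. Two distinct vertices of $X_i$ are adjacent if and only if they lie in the same component of $G[X_i]$. Hence $\varphi$ is proper if and only if no slot is chosen twice. So the required coloring exists if and only if $\Gamma$ has a matching covering $V(G)$. Since $\Gamma$ has $\mathcal{O}(n)$ vertices and edges, we can build it and find a maximum matching by augmenting paths in time $\mathcal{O}(n^2)$.
\end{proof}

To find the sets $X_i$, we use a plan from \cite{HLS}: first dispose of the vertices with two neighbors of a given color, and then guess the few vertices of that color in or adjacent to a packing of three-vertex paths. The first stage needs the following statement. In \cite[Section~2]{HLS} it is derived from \cite{DSW}, with a bound exponential in $r$. (See Atminas \cite[Section~4]{Atminas} for related covering results on bipartite graphs excluding a star forest.) Our main observation is that it follows from choosing a vertex of minimum degree.

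\begin{theorem}\label{thm:dominate}
Let $r\geq 1$, and let $A$ and $B$ be disjoint stable sets in an $rP_3$-free graph $G$. If each vertex of $B$ has two or more neighbors in $A$, then $B\subseteq N[S]$ for some $S\subseteq A$ with $|S|\leq 2(r-1)$.
\end{theorem}

\begin{proof}
We use induction on $r$. If $B=\emptyset$, take $S=\emptyset$. Otherwise, choose $b\in B$ with the fewest neighbors in $A$, say $d$, and let $x,y$ be two of them. Then $\{x,b,y\}$ induces a $P_3$, and in particular $r\geq 2$. Let
$$A'=A\setminus N(b)\quad\text{and}\quad B'=B\setminus N[\{x,y\}].$$
As $A$ and $B$ are stable, $A'\cup B'$ is anticomplete to $\{x,b,y\}$, and so $G[A'\cup B']$ is $(r-1)P_3$-free.

A vertex of $B'$ has at least $d$ neighbors in $A$. At most $d-2$ of them lie in $N(b)$, because it is adjacent to neither $x$ nor $y$. So it has two or more neighbors in $A'$. By induction, $B'\subseteq N[S']$ for some $S'\subseteq A'$ with $|S'|\leq 2(r-2)$, and we take $S=S'\cup\{x,y\}$.
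\end{proof}

The second stage is now a single choice of a maximal packing.

\begin{theorem}\label{thm:cover}
Let $k,r\geq 1$, and let $I$ be a color class of a proper $k$-coloring of an $rP_3$-free graph $G$. Then there are $S,T\subseteq V(G)$ with $|S|\leq (2k+1)(r-1)$ and $|T|\leq 3(r-1)$ such that $X(S,T)$ includes $I$ and induces a $P_3$-free graph.
\end{theorem}

\begin{proof}
For each of the other $k-1$ color classes, apply Theorem~\ref{thm:dominate} with $A=I$ and with $B$ the set of vertices in that class having two or more neighbors in $I$. Let $S_0\subseteq I$ be the union of the resulting sets. Then $|S_0|\leq 2(k-1)(r-1)$, and since $I$ is stable, we have:

\sta{\label{st:one}For every vertex $v\notin N[S_0]$, at most one vertex of $I$ is equal or adjacent to $v$.}

Take a maximal collection of pairwise anticomplete sets, each inducing a $P_3$ in $G\setminus N[S_0]$, and let $T$ be their union. Since $G$ is $rP_3$-free, $|T|\leq 3(r-1)$. By maximality:

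\sta{\label{st:free}The graph $G\setminus N[S_0\cup T]$ is $P_3$-free.}

Let $S=S_0\cup(I\cap N[T])$. By \eqref{st:one}, we have $|S|\leq |S_0|+|T|\leq(2k+1)(r-1)$.

A vertex of $I\setminus S$ is not in $N[T]$ by the definition of $S$, and is not in $N[S]$ because $S\subseteq I$ and $I$ is stable. Thus $I\subseteq X(S,T)$. Finally, the vertices of $S$ are isolated in $G[X(S,T)]$, and its other vertices lie outside $N[S_0\cup T]$. So $G[X(S,T)]$ is $P_3$-free by \eqref{st:free}.
\end{proof}

Theorems~\ref{thm:matching} and~\ref{thm:cover} together give Theorem~\ref{thm:rP3}, with an explicit exponent:

\begin{theorem}\label{thm:final}
Fix $k,r\geq 1$ and let $p=(2k+4)(r-1)$. Given an $n$-vertex $rP_3$-free graph $G$ and a list-$k$-assignment $L$, one can decide in time $\mathcal{O}(n^{kp+3})$ whether $G$ has an $L$-coloring.
\end{theorem}

\begin{proof}
Proceed as follows.
\begin{enumerate}[\hspace{3mm} 1.]
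\item List the sets $X(S,T)$ for all $S,T\subseteq V(G)$ with $|S|\leq(2k+1)(r-1)$ and $|T|\leq 3(r-1)$, and keep those that induce a $P_3$-free graph.
\item Run the test of Theorem~\ref{thm:matching} on every $k$-tuple $(X_1,\ldots,X_k)$ of kept sets.
\item Answer ``yes'' if some test succeeds, and ``no'' otherwise.
\end{enumerate}
If a test succeeds, then $G$ has an $L$-coloring. Conversely, if $\varphi$ is an $L$-coloring, then by Theorem~\ref{thm:cover} each class $\varphi^{-1}(i)$ lies in some kept set $X_i$, and the test on $(X_1,\ldots,X_k)$ succeeds.

Step~1 considers at most $(n+1)^p$ pairs $(S,T)$ and spends time $\mathcal{O}(n^3)$ on each. Step~2 performs at most $(n+1)^{kp}$ tests, each in time $\mathcal{O}(n^2)$. This proves Theorem~\ref{thm:final}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atminas}
A.~Atminas.
\newblock Classes of graphs without star forests and related graphs.
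\newblock arXiv:1711.01483, 2017.

\bibitem{BGPS}
H.~Broersma, P.~A. Golovach, D.~Paulusma, and J.~Song.
\newblock Updating the complexity status of coloring graphs without a fixed induced linear forest.
\newblock {\em Theoret. Comput. Sci.}, 414:9--19, 2012.

\bibitem{CHS}
M.~Chudnovsky, S.~Hajebi, and S.~Spirkl.
\newblock List-$k$-coloring $H$-free graphs for all $k>4$.
\newblock {\em Combinatorica}, 44, 2024. arXiv:2311.05713.

\bibitem{CGKP}
J.-F. Couturier, P.~A. Golovach, D.~Kratsch, and D.~Paulusma.
\newblock List coloring in the absence of a linear forest.
\newblock {\em Algorithmica}, 71:21--35, 2015.

\bibitem{DSW}
G.~Ding, P.~Seymour, and P.~Winkler.
\newblock Bounding the vertex cover number of a hypergraph.
\newblock {\em Combinatorica}, 14:23--34, 1994.

\bibitem{GLMN}
E.~Galby, P.~T. Lima, A.~Munaro, and A.~Nikabadi.
\newblock Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs.
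\newblock In {\em Proc. ESA}, 2025. arXiv:2505.00412.

\bibitem{GPS}
P.~A. Golovach, D.~Paulusma, and J.~Song.
\newblock Closing complexity gaps for coloring problems on $H$-free graphs.
\newblock {\em Inform. and Comput.}, 237:204--214, 2014.

\bibitem{HLS}
S.~Hajebi, Y.~Li, and S.~Spirkl.
\newblock Complexity dichotomy for List-5-Coloring with a forbidden induced subgraph.
\newblock {\em SIAM J. Discrete Math.}, 36:2004--2027, 2022. Section numbers refer to arXiv:2105.01787.

\bibitem{Holyer}
I.~Holyer.
\newblock The NP-completeness of edge-coloring.
\newblock {\em SIAM J. Comput.}, 10:718--720, 1981.

\bibitem{KL}
M.~Kami\'nski and V.~Lozin.
\newblock Coloring edges and vertices of graphs without short or long cycles.
\newblock {\em Contrib. Discrete Math.}, 2:61--66, 2007.

\bibitem{Lozin}
V.~Lozin.
\newblock From matchings to independent sets.
\newblock {\em Discrete Appl. Math.}, 231:4--14, 2017.

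\bibitem{LM}
V.~Lozin and R.~Mosca.
\newblock Maximum regular induced subgraphs in $2P_3$-free graphs.
\newblock {\em Theoret. Comput. Sci.}, 460:26--33, 2012.

\end{thebibliography}

\end{document}
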